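\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\Om{\Omega}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Stable spike clusters of every size]{Stable spike clusters of every size for the precursor Gierer-Meinhardt system in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar Gierer-Meinhardt system with a precursor, when the inhibitor diffusivity is small and the activator diffusivity is much smaller. For every $k\ge2$ we construct a linearly stable cluster of $k$ spikes at a nondegenerate minimum of the precursor. This is done in the radially symmetric case, and also in an arbitrary smooth domain whenever the Hessian of the precursor has distinct eigenvalues, except for three spikes and eigenvalue ratio exactly three. In the radial case we decide the stability of all regular polygons. Without a central spike the polygon is stable precisely when it has at most four vertices, and with a central spike precisely when it has six. We also find the sharp power of the diffusivity ratio up to which the inhibitor time constant may grow.

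The spikes behave like hard discs pushed together by a quadratic potential. Stable clusters come from disc packings in which every contact is under compression, and we exhibit such packings for all $k$.
\end{abstract}

\maketitle

\section{Introduction}

Turing \cite{t} observed that diffusion can destabilise a uniform chemical equilibrium and so create spatial structure. The activator-inhibitor model of Gierer and Meinhardt \cite{gm} is a standard realisation of this mechanism. With a precursor $\mu$, which represents a pattern left by an earlier stage of development, it reads
\begin{equation}\label{GM}
\begin{cases}
A_t=\e^2\Delta A-\mu(y)A+\dfrac{A^2}{H}&\text{in }\Om,\\[1mm]
\tau H_t=D\Delta H-H+A^2&\text{in }\Om,\\[1mm]
\partial_nA=\partial_nH=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
Here $\Om\subset\R^2$ is a smooth bounded domain, $\tau\ge0$, and $\mu\in C^3(\overline\Om)$ is positive with a nondegenerate local minimum at $0\in\Om$. After a scaling and a rotation,
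\[
\mu(0)=1,\qquad \nabla^2\mu(0)=\mu_1B,\qquad B=\operatorname{diag}(1,b),\qquad \mu_1>0,\quad b\ge1 .
\]
We put $\s=\e/\sqrt D$, $L=\log\frac1\s$, $\ell=\log\frac1{DL}$, and work in the limit
\begin{equation}\label{lim}
\max(\s,DL)\to0 .
\end{equation}
In this limit the spikes repel each other through the inhibitor and drift towards the minimum of $\mu$, so that they can settle into a cluster.

In one dimension, Wei and Winter \cite{ww1d} obtained stable clusters with any number of spikes. The planar problem was studied by Wei, Winter and Yang \cite{wwy}, who followed the construction of polygonal ground states by del Pino, Kowalczyk and Wei \cite{dkw}. For a disk and a radial precursor, they constructed clusters on a regular $k$-gon, with or without a central spike. For small $\tau$ they found that the polygon without centre is stable for $k\le3$ and unstable for $k\ge5$, and they stated that the polygon with centre is stable for $k\le5$. They left open the square, the centred polygons with $k\ge6$, and the case without rotational symmetry.

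Ao, Wei and Winter later treated stable clusters along the boundary \cite{aww1} and clusters of two spikes on a surface \cite{aww2}. Kolokolnikov and Wei \cite{kw} described large, nearly hexagonal clusters for the precursor system by formal asymptotics. We know of no earlier proof that stable interior clusters with arbitrarily many spikes exist in two dimensions. For general background see \cite{book}.

Let $w$ be the positive radial solution of $\Delta w-w+w^2=0$ in $\R^2$ which decays at infinity. By a \emph{$k$-spike cluster} we mean a positive steady state of \eqref{GM} such that, uniformly in $\Om$,
\[
A(y)=\Lambda\Big(\sum_{j=1}^kw\big(\tfrac y\e-q_j\big)+o(1)\Big),\qquad H(\e q_j)=\Lambda(1+o(1)),\qquad \Lambda=\frac{2\pi D}{\e^2L\int w^2},
\]
where $\frac12\sqrt D\,\ell\le\e|q_i-q_j|$ for $i\ne j$ and $\e|q_j|\le C\sqrt D\,\ell\to0$. It is \emph{stable} if every eigenvalue of the linearisation has negative real part, and \emph{unstable} if some eigenvalue has positive real part. We speak of the \emph{radial case} if $\Om$ is a disk centred at $0$ and $\mu$ is radial. Then $0$ is always an eigenvalue. The cluster is \emph{stable modulo rotation} if $0$ is algebraically simple and all other eigenvalues have negative real part.

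Our main result is the following.

\begin{theorem}\label{th1}
Let $k\ge2$ and $0<\theta<1$. If $\max(\s,DL)$ is small enough, the following holds for all $0\le\tau\le\s^{-\theta}$.
\begin{enumerate}
\item[(a)] In the radial case, \eqref{GM} has a $k$-spike cluster which is stable modulo rotation.
\item[(b)] If $b>1$ and $(k,b)\ne(3,3)$, then \eqref{GM} has a stable $k$-spike cluster. No symmetry of $\Om$ or $\mu$ is required.
\end{enumerate}
\end{theorem}

The second result settles the stability of polygons.

\begin{theorem}\label{th2}
Consider the radial case, with $k,\theta,\tau$ as in Theorem \ref{th1} and $\max(\s,DL)$ small. There are clusters whose spikes lie at the vertices of a regular $k$-gon, without and with an additional spike at the centre.
\begin{enumerate}
\item[(a)] The cluster without centre is stable modulo rotation for $k=2,3,4$ and unstable for $k\ge5$.
\item[(b)] The cluster with centre is stable modulo rotation for $k=6$ and unstable for all $k\neq6$.
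\end{enumerate}
\end{theorem}

The exponent in the bound on $\tau$ cannot be improved.

\begin{theorem}\label{th3}
Let $\theta>1$ and $\tau\ge\s^{-\theta}$. If $\max(\s,DL)$ is small, all the clusters of Theorems \ref{th1} and \ref{th2} are unstable.
\end{theorem}

\begin{remark}
The existence of the polygons, and part (a) of Theorem \ref{th2} for $k\ne4$ and small $\tau$, are due to \cite{wwy}. The stability of the square was conjectured there. Part (b) for $k\le5$ \emph{contradicts} the stability assertion in \cite[Proposition 1.3]{wwy}. The unstable direction combines a tangential displacement of one vertex with a translation of the cluster. In \cite[Section 7]{wwy} these two kinds of displacement are only examined separately.
\end{remark}

\begin{remark}
Thresholds for $\tau$ which are powers of the small parameter were found by Tzou, Ward and Wei \cite{tww} for spot patterns with large inhibitor diffusivity. Theorem \ref{th3} rests on the same mechanism.
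\end{remark}

The proofs have two parts. First we show that the positions $p_j=\s q_j$ and the small eigenvalues are governed by
\begin{equation}\label{E}
E(p)=\frac12\sum_{j}Bp_j\cdot p_j+\frac1\delta\sum_{i<j}K_0(|p_i-p_j|),\qquad \delta=\mu_1DL(1+o(1)),
\end{equation}
with an error which is a \emph{power of $\delta$}, however slowly $\s$ tends to zero. Here $K_n$ and $I_n$ denote the modified Bessel functions. For this we use the Liapunov-Schmidt method and the even-odd splitting of \cite{wwy}, but we expand around an exact single spike instead of $w$.

Secondly we find local minima of $E$. As $\delta\to0$ this becomes a problem about hard discs with small second moment. For $b=1$ that problem was studied by Graham and Sloane \cite{gs}, Chow \cite{ch}, and Ayala Hoffmann and Henry Vilaxa \cite{ah}. We do not need global minimisers, but only packings which are prestress stable in the sense of Connelly and Whiteley \cite{cw}.

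Section 2 contains preliminaries. Sections 3 and 4 reduce the existence problem to $E$, with the linear theory deferred to Appendix A. Sections 5 and 6 deal with large and small eigenvalues. Theorem \ref{th1} is proved in Section 7, where some small values of $k$ are deferred to Appendix B, and Theorem \ref{th2} is proved in Section 8. Section 9 lists what remains open.

The letters $C,c$ denote positive constants independent of $\e,D,\tau$ and of the spike positions. All limits refer to \eqref{lim}.

\section{Preliminaries: Eigenvalue problem, Green's function and the single spike}

For $\Gamma\in\R$ and $\phi\in H^2(\R^2)$ let
\[
L_\Gamma\phi=\Delta\phi-\phi+2w\phi-\Gamma\,\frac{\int w\phi}{\int w^2}\,w^2 .
\]
The range of $L_\Gamma$ is orthogonal to $\partial_1w$ and $\partial_2w$. We use the following result of Wei \cite{w}; see also \cite[Chapter 3]{book}.

\begin{theorem}\label{nlep}
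If $\Gamma>1$, the kernel of $L_\Gamma$ is spanned by $\partial_1w,\partial_2w$, and all nonzero eigenvalues have negative real part. If $\Gamma<1$, then $L_\Gamma$ has a positive eigenvalue.
\end{theorem}

Put $\Om_\e=\Om/\e$, $\gamma=(L\int w^2)^{-1}$, $\mu_\e(x)=\mu(\e x)$, and write $A(\e x)=\Lambda a(x)$, $H(\e x)=\Lambda h(x)$. With the Neumann Laplacian on $\Om_\e$, define
\[
T_\lambda=2\pi\gamma(\s^2\zeta^2-\Delta)^{-1},\qquad \zeta=\sqrt{1+\tau\lambda},\qquad T=T_0 .
\]
We always have $\Re\zeta^2\ge\frac12$ and $\Re\zeta>0$. Steady states are given by $h=T(a^2)$ and
\[
S(a):=\Delta a-\mu_\e a+\frac{a^2}{T(a^2)}=0 .
\]
Eliminating the inhibitor, the eigenvalue problem becomes $L_a(\lambda)\phi=\lambda\phi$, where
\[
L_a(\lambda)\phi=\Delta\phi-\mu_\e\phi+2P\phi-2P^2T_\lambda(a\phi),\qquad P=a/h .
\]
Note that $L_a:=L_a(0)=S'(a)$. The kernel of $T_\lambda$ is $\gamma G_\zeta(\s x,\s x')$, where $G_\zeta$ is the kernel of $2\pi(\zeta^2-\Delta)^{-1}$ on $\Om/\sqrt D$. The whole-plane counterpart of $T$ is $T^0f=\gamma K_0(\s|\cdot|)*f$.

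\begin{lemma}\label{green}
\begin{enumerate}
\item[(a)] The norm of $(\s^2\zeta^2-\Delta)^{-1}$ from $L^2$ to $L^\infty$, and from $L^1$ to $L^2$, is at most $C/\s$.
\item[(b)] For $|p'|\le c/\sqrt D$ we have $G_\zeta(p,p')=K_0(\zeta|p-p'|)+R_\zeta(p,p')$ with $R_\zeta=O(e^{-c/\sqrt D})$. The same bound holds for the derivatives of $R_1$ in $p'$ and, if $|p|\le c/\sqrt D$, for its derivatives in $(p,p')$.
\item[(c)] For $|\s x'|\le c/\sqrt D$ and $s=|x-x'|$, both $\gamma G_1(\s x,\s x')$ and $\gamma K_0(\s s)$ are at least $c(1+s)^{-1}e^{-C\s s}$.
\item[(d)] $K_0(\s\zeta s)=\log^+\frac1{|\s\zeta|}+O(1+|\log s|)$ and $|K_0(\s\zeta s)|\le K_0(\s s/2)$. In particular $\|T^0f\|_\infty\le C(\|f\|_1+\|f\|_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(\zeta^2-\Delta)u=f$ on $\Om/\sqrt D$, the spectral theorem gives $\|u\|_2+\|\Delta u\|_2\le C\|f\|_2$. Elliptic estimates are uniform on dilates of $\Om$, so $\|u\|_\infty\le C\|f\|_2$. Scaling and duality give (a).

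For (b), cut off $K_0(\zeta|p-p'|)$ at $|p|\approx c_1/\sqrt D$ and apply this estimate to the commutator, which is $O(e^{-c/\sqrt D})$. Then differentiate in $p'$, and use interior estimates in $p$.

Part (d) follows from $K_0(z)=\int_0^\infty e^{-z\cosh u}du$ and $K_0(z)=-\log z+O(1)$ for $|z|\le1$.

For $s\le1/\s$, (c) follows from (b) and $K_0(\s s)\ge cL/(1+s)$. For $s\ge1/\s$ we have $L\le s$, and Harnack's inequality up to the Neumann boundary, applied along a chain of unit balls, gives $G_1\ge ce^{-C\s s}$.
\end{proof}

\begin{lemma}\label{spike}
For small $\s$ there is a radial solution of $\Delta U-U+U^2/V=0$, $V=T^0(U^2)$, in $\R^2$, with $U\to w$ in $H^2$ and $|\nabla^nU|\le Ce^{-|z|/2}$ for $n\le3$. Put $P_0=U/V$ and
\[
\cL\phi=\Delta\phi-\phi+2P_0\phi-2P_0^2T^0(U\phi).
\]
Every $f\in L^2(\R^2)$ can be written uniquely as
\begin{equation}\label{Pi}
f=\cL\phi+(\Pi f)\cdot\nabla U,\qquad \int\phi\nabla U=0,\qquad \|\phi\|_{H^2}+|\Pi f|\le C\|f\|_2 .
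\end{equation}
The map $\Pi:L^2\to\R^2$ is $O(2)$-equivariant and $\Pi\cL=0$. There are numbers $\alpha_0,\beta_0\to2$ such that, for $v\in\R^2$,
\begin{equation}\label{ab}
\Pi(U\,v\cdot z)=-\alpha_0v,\qquad \Pi\Big(P_0^2\,\frac{2I_1(\s|z|)}{\s|z|}\,v\cdot z\Big)=-\beta_0v .
\end{equation}
\end{lemma}

\begin{proof}
For exponentially decaying $f$, Lemma \ref{green}(d) gives $T^0f=\int f/\int w^2+O(L^{-1}\log(2+|z|))$. Together with (c), this shows that the map $u\mapsto\Delta u-u+u^2/T^0(u^2)$ converges in $C^1$ to $u\mapsto\Delta u-u+u^2\int w^2/\int u^2$. The convergence holds near $w$, from $H^2$ to $L^2$, both with weight $e^{|z|/2}$. The derivative of the limit at $w$ is $L_2$, which has index zero and is injective on radial functions. The implicit function theorem gives $U$, and elliptic regularity gives the pointwise bounds.

Likewise $\cL\to L_2$ in norm from $H^2$ to $L^2$. By Theorem \ref{nlep}, \eqref{Pi} holds for $L_2$ and $w$, with $\Pi f=\int f\nabla w/\int(\partial_1w)^2$. It therefore persists. Translation invariance gives $\cL\nabla U=0$, so $\Pi\cL=0$ on all of $H^2$. Equivariance follows from uniqueness and implies \eqref{ab}. The limits follow from the Pohozaev identities $\int(\partial_1w)^2=\frac14\int w^2$ and $\int w^3=\frac32\int w^2$.
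\end{proof}

We now fix the constant in \eqref{E}:
\[
m_0=\int U^2I_0(\s|z|)\,dz,\qquad \delta=\frac{\alpha_0\mu_1D}{\beta_0\gamma m_0}=\mu_1DL(1+o(1)).
\]

\section{Existence I: Reduction to finite dimensions}

Fix a large $C_0$. We call $p=(p_1,\dots,p_k)$ \emph{admissible} if
\[
|p_j|\le C_0\ell,\qquad K_0(|p_i-p_j|)\le\delta\ell^2\quad(i\ne j).
\]
Then $|p_i-p_j|\ge\ell/2$. Put
\[
q_j=p_j/\s,\qquad r(x)=\min_j|x-q_j|,\qquad \eta=D\ell^2,\qquad \rho=\frac{\ell}{16\s},\qquad \nu=\tfrac14\sqrt{\min\mu}.
\]
A term is \emph{negligible} if it is $O(e^{-c\rho})$. Since $\log\frac1{\s D}=o(\rho)$, such a term is smaller than every power of $\s D$.

Let $\chi$ be a radial cut-off function with bounded derivatives, equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$. Put $\chi_j=\chi(\cdot-q_j)$ and
\[
W=\sum_j\chi_jU(\cdot-q_j),\qquad Z_j=\chi_j\nabla U(\cdot-q_j),\qquad c\cdot Z=\sum_jc_j\cdot Z_j\quad(c_j\in\mathbb C^2).
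\]
For a function $f$ on $\Om_\e$ let $f_{[j]}(z)=\chi(z)f(q_j+z)$. A superscript $o$ denotes the odd part under $z\mapsto-z$. ``Near $q_j$'' means $x=q_j+z$ with $|z|\le2\rho$. On $L^2(\Om_\e)$, and on the functions in $H^2(\Om_\e)$ satisfying the Neumann condition, we use the norms
\begin{align*}
\|f\|_Y&=\|e^{\nu r}f\|_2,&\|f\|_{Y*}&=\|f\|_Y+\s^{-1}\sum_j\|f^o_{[j]}\|_2,\\
\|\phi\|_X&=\sum_{n\le2}\|\nabla^n\phi\|_Y,&\|\phi\|_{X*}&=\|\phi\|_X+\s^{-1}\sum_j\|\phi^o_{[j]}\|_{H^2}.
\end{align*}
By Sobolev's inequality $|\phi|\le Ce^{-\nu r}\|\phi\|_X$, and $|\phi^o|\le C\s\|\phi\|_{X*}$ near $q_j$.

If $\|a-W\|_X\le c$, Lemma \ref{green}(c) gives $h\ge ce^{-\nu r/8}$, and also $V\ge ce^{-\nu|z|/8}$. Hence $|P|\le Ce^{-7\nu r/8}$, and $S:X\to Y$ has a uniformly bounded second derivative on this ball. For a constant $C_1$ to be chosen, let
\[
\cA=\{a:\ \|a-W\|_{X*}\le C_1\eta\}.
\]

We first describe the influence of the other spikes. For $l\neq j$, $|z|,|z'|\le2\rho$ and $n\le2$, admissibility gives
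\begin{equation}\label{far}
\gamma\,|\nabla_z^nK_0(\s|q_j-q_l+z-z'|)|\le C\s^n\eta\, e^{\s(|z|+|z'|)} .
\end{equation}
Suppose $|f|\le e^{-\nu r}$ and split $f=\sum\chi_lf+(1-\sum\chi_l)f$. By Lemma \ref{green}(a) and interior estimates, the last piece makes a negligible contribution to $Tf$ and $\nabla Tf$ near $q_j$. The contribution of $R_1$ is $O(e^{-c/\sqrt D})=O(\eta^2)$, and gains a factor $\s$ with each derivative. So, near $q_j$,
\begin{equation}\label{field}
Tf=T^0f_{[j]}+g,\qquad |g|+\s^{-1}|\nabla g|\le C\eta e^{\s|z|}.
\end{equation}
If $F$ is radial and supported in $B_{2\rho}$, the mean value property for $\Delta-\s^2$ gives $T^0F=\gamma K_0(\s|\cdot|)\int FI_0(\s|z|)$ outside $B_{2\rho}$. Apply this to $\chi U^2$ and use \eqref{far} for the remainder. For $a\in\cA$, $l\ne j$ and $n\le2$ we obtain
\begin{equation}\label{point}
\big|\nabla_z^n\big[\big(T^0(a^2)_{[l]}\big)(q_j-q_l+z)-\gamma m_0K_0(\s|q_j-q_l+z|)\big]\big|\le C\s^n\eta^2e^{\s|z|}.
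\end{equation}
Finally, near $q_j$,
\begin{equation}\label{mu}
|\mu_\e-1|\le C\eta,\qquad |\nabla\mu_\e|\le C\s\eta,\qquad \nabla^2\mu_\e=\e^2\big(\mu_1B+O(\sqrt D\,\ell)\big).
\end{equation}

Near $q_j$ we thus have $T(W^2)=V+g_0+g_1$, where
\[
g_0=\gamma m_0\sum_{l\ne j}K_0(\s|q_j-q_l+z|),\qquad |g_1|+\s^{-1}|\nabla g_1|\le C\eta^2e^{\s|z|}.
\]
Up to a negligible term, $S(W)=(1-\mu_\e)\chi U-\chi^2U^2(g_0+g_1)/(VT(W^2))$ there. Away from the spikes $S(W)=0$. Consequently
\begin{equation}\label{res}
\|S(W)\|_{Y*}\le C\eta,\qquad \big\|\big[S(W)_{[j]}-(1-\mu_\e)\chi^2U+\chi^3P_0^2g_0\big]^o\big\|_2\le C\s\eta^2 .
\end{equation}

The next two results are proved in Appendix A.

\begin{lemma}\label{local}
Let $a\in\cA$. Near $q_j$,
\begin{equation}\label{P}
|P-P_0|\le C\eta e^{-\nu|z|/2},\qquad |P^o|\le C\s\eta e^{\nu|z|/8}.
\end{equation}
Moreover $(L_a\phi)_{[j]}=\cL\phi_{[j]}+e_j$ with $\|e_j^o\|_2\le C\s\eta\|\phi\|_{X*}$.
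\end{lemma}

\begin{proposition}\label{lin}
Let $a\in\cA$. For each $f\in Y$ the problem
\[
L_a\phi=f+c\cdot Z,\qquad \int\phi Z_j=0\quad(j=1,\dots,k)
\]
has a unique solution $(\phi,c)$. It satisfies $\|\phi\|_X\le C\|f\|_Y$, $\|\phi\|_{X*}\le C\|f\|_{Y*}$ and
\begin{equation}\label{c}
|c_j+\Pi f_{[j]}|\le C\s\eta\|f\|_{Y*}.
\end{equation}
\end{proposition}

\begin{lemma}\label{nonlin}
For each admissible $p$ there is a unique $\phi$ with $\|\phi\|_X\le c$ and $\int\phi Z_j=0$ such that $S(W+\phi)=c(p)\cdot Z$ for some vector $c(p)$. The function $W+\phi$ belongs to $\cA$, the map $p\mapsto c(p)$ is continuous, and
\begin{equation}\label{c2}
c_j(p)=\Pi S(W)_{[j]}+O(\s\eta^2).
\end{equation}
\end{lemma}

\begin{proof}
The equation is $L_W\phi=-S(W)-N(\phi)+c\cdot Z$, where $N(\phi)=\int_0^1(L_{W+s\phi}-L_W)\phi\,ds$. By Proposition \ref{lin} with $a=W$, it is the fixed point equation of a contraction on a small ball of $X$.

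If $W+\phi\in\cA$, the terms $\cL\phi_{[j]}$ in Lemma \ref{local} cancel in $N(\phi)$. Hence $\|N(\phi)\|_{Y*}\le C(C_1)\eta^2$. By \eqref{res}, the contraction preserves the closed set $\cA-W$ once $C_1$ is large, so the fixed point lies in it. Continuity follows from the implicit function theorem. Finally $\Pi f=\Pi f^o$, so \eqref{c} gives \eqref{c2}.
\end{proof}

\section{Existence II: The reduced problem}

\begin{lemma}\label{force}
For admissible $p$ we have $c(p)=\alpha_0\mu_1\s D\,\big(\nabla E(p)+O(\delta^{1/2}\ell^2)\big)$.
\end{lemma}

\begin{proof}
Near $q_j$ we have $\mu_\e^o=z\cdot\nabla\mu_\e(q_j)+O(\e^3|z|^3)$ and $\nabla\mu_\e(q_j)=\s D(\mu_1Bp_j+O(\sqrt D\ell^2))$. By \eqref{ab},
\[
\Pi\big((1-\mu_\e)\chi^2U\big)=\alpha_0\mu_1\s D\big(Bp_j+O(\sqrt D\ell^2)\big).
\]
By equivariance, $\Pi$ annihilates all angular Fourier modes other than $\pm1$. Since $\Delta g_0=\s^2g_0$ on $B_{2\rho}$, the part of $g_0$ in these two modes is exactly $\frac{2I_1(\s|z|)}{\s|z|}z\cdot\nabla g_0(0)$. Hence, up to a negligible term,
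\begin{equation}\label{helm}
\Pi(\chi^3P_0^2g_0)=-\beta_0\nabla g_0(0)=-\beta_0\gamma m_0\s\sum_{l\ne j}\nabla_{p_j}K_0(|p_j-p_l|).
\end{equation}
Now use \eqref{res}, \eqref{c2}, the definition of $\delta$, and $D\le C\delta$.
\end{proof}

Consider a finite subgroup of $O(2)$, possibly trivial, which leaves $\Om$ and $\mu$ invariant. Let it act on configurations by moving the points and permuting their labels, and let $\cV$ be the fixed subspace.

\begin{proposition}\label{exist}
Let $p^0\in\cV$ be a critical point of $E$ with $|p_j^0|\le C\ell$ and $K_0(|p^0_i-p^0_j|)\le C\delta\ell$. Suppose that $\nabla^2E(p^0)\ge\ell^{-2}$ on $\cV$. Then there is a $k$-spike cluster $a\in\cA$ with $p\in\cV$ and $|p-p^0|\le\delta^{1/2}\ell^5$.
\end{proposition}

\begin{proof}
By uniqueness in Lemma \ref{nonlin}, $c(p)\in\cV$ for $p\in\cV$. The ball $|p-p^0|\le\delta^{1/2}\ell^5$ consists of admissible points, and $|\nabla^3E|\le C\ell^2$ there. By Lemma \ref{force}, $c(p)\cdot(p-p^0)>0$ on the boundary of this ball in $\cV$. Brouwer's theorem gives a zero of $c$. The corresponding $a$ solves $-\Delta a+\mu_\e a=a^2/h$, so it is positive by the maximum principle.
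\end{proof}

\section{Stability analysis I: Study of large eigenvalues}

Let $a\in\cA$. Split $a\phi$ as in the derivation of \eqref{field} and use Lemma \ref{green}(a), (b), (d). Uniformly in $\zeta$ we get $\|T_\lambda(a\phi)\|_\infty\le C\|\phi\|_2$ and, near $q_j$,
\begin{equation}\label{Gam}
2T_\lambda(a\phi)=\Gamma(\lambda)\frac{\int(a\phi)_{[j]}}{\int w^2}+O\Big(\frac{\log(2+|z|)}L\Big)\|\phi\|_2,\qquad \Gamma(\lambda)=\frac2L\log^+\frac1{|\s\zeta|}.
\end{equation}

Assume $\tau\le\s^{-\theta}$ with $\theta<1$. Then $\Re\zeta^2\ge\frac12$ whenever $\Re\lambda\ge-\s$. The operator $L_a(\lambda)-\Delta$ is bounded on $L^2$ uniformly in such $\lambda$. Testing the eigenvalue equation with $\bar\phi$ shows that every eigenvalue with $\Re\lambda\ge-\s$ lies in
\[
\Sigma=\{\lambda:\ \Re\lambda\ge-\s,\ |\lambda|\le C\}.
\]
On $\Sigma$ we have $2-\theta-o(1)\le\Gamma(\lambda)\le2+o(1)$, so Theorem \ref{nlep} applies in the limit. This gives the following lemma, proved in Appendix A.

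\begin{lemma}\label{bord}
For $a\in\cA$, $\lambda\in\Sigma$ and $f\in Y$, the problem
\[
(L_a(\lambda)-\lambda)\phi=f+c\cdot Z,\qquad \int\phi Z_j=0\quad(j=1,\dots,k)
\]
has a unique solution, and $\|\phi\|_X+|c|\le C\|f\|_Y$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th3}]
We use a compactness argument in the spirit of Dancer \cite{d}. Suppose that along some sequence $\tau\ge\s^{-\theta}$, $\theta>1$, and there is no eigenvalue with $\Re\lambda>0$. After passing to a subsequence, $\Gamma(\lambda)$ converges to a constant $\Gamma_\infty\in[0,1)$, locally uniformly in $\Re\lambda>0$.

By Theorem \ref{nlep}, $L_{\Gamma_\infty}$ has an eigenvalue $\lambda_0>0$, with an eigenfunction $\phi_0=O(e^{-|z|/2})$. This eigenvalue is isolated, by the analytic Fredholm theorem. Take a small circle around $\lambda_0$ which meets no eigenvalue of $L_{\Gamma_\infty}$. The proof of Lemma \ref{bord}, with $c=0$ and without the orthogonality conditions, shows that $(L_a(\lambda)-\lambda)^{-1}:Y\to X$ is uniformly bounded on this circle.

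By assumption the inverse is holomorphic inside the circle, so it is uniformly bounded at $\lambda_0$. But \eqref{Gam} gives $\|(L_a(\lambda_0)-\lambda_0)(\chi_1\phi_0(\cdot-q_1))\|_Y\to0$. This is a contradiction.
\end{proof}

\section{Stability analysis II: Study of small eigenvalues}

\begin{proposition}\label{eig}
Let $a$ be the cluster of Proposition \ref{exist}, and let $\tau\le\s^{-\theta}$ with $\theta<1$. Let $s_1\le\dots\le s_{2k}$ be the eigenvalues of $\nabla^2E(p^0)$ on $\R^{2k}$. Then the linearisation has exactly $2k$ eigenvalues with $\Re\lambda\ge-\s$, counted with algebraic multiplicity, and they can be labelled so that
\[
\lambda_n=-2\mu_1\e^2\big((1+o(1))s_n+O(\delta^{4/9})\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the translation modes.} We have $a^2/h=O(e^{-15\nu r/8})$. The weighted estimate \eqref{wt} below therefore bounds $a$ in $H^2$ with weight $e^{3\nu r/2}$. Interior estimates bound its third derivatives near the $q_j$ with the same weight. For $v=(v_1,\dots,v_k)$ with $|v|=1$, put
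\[
\Phi_v=\sum_j\chi_j\,v_j\cdot\nabla a,\qquad f=L_a\Phi_v,\qquad F_l=\chi_la^2 .
\]
Then $\Phi_v$ is bounded in $X$, and $\Phi_v=v\cdot Z+o(1)$ in $L^2$. Terms containing derivatives of $\chi$ are negligible in $Y$. Differentiating $S(a)=0$ gives, up to negligible terms,
\[
f=\sum_j\chi_j\,a\,v_j\cdot\nabla\mu_\e+P^2\Big(\sum_j\chi_j\,v_j\cdot\nabla h-\sum_lT(v_l\cdot\nabla F_l)\Big),\qquad h=\sum_lTF_l .
\]
The operator $T^0$ commutes with derivatives, so the action of each spike on itself cancels. By \eqref{point} and Lemma \ref{green}(b), near $q_j$ and up to a negligible term,
\[
f=\chi a\,v_j\cdot\nabla\mu_\e+P^2(\tilde g_0+\tilde g_1),\qquad
\tilde g_0=\gamma m_0\sum_{l\ne j}(v_j-v_l)\cdot\nabla_zK_0(\s|q_j-q_l+z|).
\]
Here $|\nabla^n\tilde g_0|\le C\s^{n+1}\eta e^{\s|z|}$ and $|\nabla^n\tilde g_1|\le C\s^{n+1}\eta^2e^{\s|z|}$ for $n=0,1$. Away from the spikes $f$ is negligible.

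By \eqref{mu} and \eqref{P}, $\|f\|_{Y*}\le C\s\eta$. By the same estimates, we may replace $a$ by $U$, $P$ by $P_0$ and $\tilde g_1$ by $0$ in $f_{[j]}^o$, with an error $O(\s^2\eta^2)$ in $L^2$. Since $\Delta\tilde g_0=\s^2\tilde g_0$, we can argue as in \eqref{helm} and find
\begin{align*}
\Pi f_{[j]}&=-\alpha_0\mu_1\e^2Bv_j-\beta_0\nabla\tilde g_0(0)+O(\e^2\sqrt D\ell+\s^2\eta^2)\\
&=-\alpha_0\mu_1\e^2\big((\nabla^2E(p)v)_j+O(\delta^{1/2}\ell)\big).
\end{align*}
Apply Proposition \ref{lin} to $-f$. It gives $\psi_v$, orthogonal to the $Z_j$, with $\|\psi_v\|_X\le C\s\eta$, such that $\phi_v=\Phi_v+\psi_v$ satisfies
\begin{equation}\label{M}
L_a\phi_v=(Mv)\cdot Z,\qquad M=-\alpha_0\mu_1\e^2\big(\nabla^2E(p^0)+O(\delta^{4/9})\big).
\end{equation}
Here we used \eqref{c} and $\nabla^2E(p)-\nabla^2E(p^0)=O(\delta^{1/2}\ell^7)$.

\emph{Step 2: dependence on $\lambda$.} We claim that $\|T(a\phi_v)\|_2\le C$. The part $T(a\psi_v)$ is $O(\eta)$ by Lemma \ref{green}(a). Up to a negligible term, $2a\Phi_v=\sum v_l\cdot\nabla F_l$. Plancherel's theorem gives
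\[
\|T^0\nabla F_l\|_2^2\le C\gamma^2\big(L\|F_l\|_1^2+\|F_l\|_2^2\big)\le C .
\]
After an integration by parts, the contribution of $R_1$ is $O(\s e^{-c/\sqrt D})$ on a domain of area $O(\e^{-2})$, so it is $o(1)$ in $L^2$. This proves the claim.

Since $T_\lambda-T=-\tau\lambda\s^2(\s^2\zeta^2-\Delta)^{-1}T$, Lemma \ref{green}(a) now gives
\[
\|(L_a(\lambda)-L_a)\phi_v\|_Y\le C\tau\s|\lambda|=o(|\lambda|).
\]
For $\lambda\in\Sigma$, use Lemma \ref{bord} to solve
\[
(L_a(\lambda)-\lambda)\psi=\lambda\phi_v-(L_a(\lambda)-L_a)\phi_v+c'\cdot Z,\qquad\int\psi Z_j=0 .
\]
Then $\|\psi\|_X\le C|\lambda|$. By \eqref{Gam}, and because the range of $L_\Gamma$ is orthogonal to $\nabla w$, we have $\int Z_j(L_a(\lambda)-\lambda)\psi=o(\|\psi\|_X)$. Testing with $Z_j$ gives $c'=-\lambda(v+o(1))$. Therefore
\[
(L_a(\lambda)-\lambda)(\phi_v+\psi)=(\mathcal M(\lambda)v)\cdot Z,\qquad \mathcal M(\lambda)=M-\lambda(I+o(1)),
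\]
where $\mathcal M$ is holomorphic and $o(1)$ is uniform on $\Sigma$.

\emph{Step 3: counting.} The space $X$ is the direct sum of the span of the $\phi_v$ and the orthogonal complement of the $Z_j$. All our eliminations are holomorphic and invertible in $\lambda$. So the eigenvalues in $\Sigma$ are the zeros of $\det\mathcal M$, with the same multiplicities.

Let $M_0=-\alpha_0\mu_1\e^2\nabla^2E(p^0)$. This matrix is symmetric, so $\|(M_0-\lambda)^{-1}\|$ is the reciprocal of the distance from $\lambda$ to its spectrum. Also $\|\mathcal M(\lambda)-(M_0-\lambda)\|\le C\e^2\delta^{4/9}+o(|\lambda|)$. Consider the discs with centres $-\alpha_0\mu_1\e^2s_n$ and suitable radii $\e^2(C\delta^{4/9}+o(|s_n|))$. They lie in $|\lambda|\le C\e^2\ell^2<\s$. Outside them, all convex combinations of $M_0-\lambda$ and $\mathcal M(\lambda)$ are invertible. The argument principle, applied to each component of their union, finishes the proof.
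\end{proof}

In the radial case the angular derivative of $(a,h)$ is a nonzero eigenfunction with eigenvalue $0$. Proposition \ref{eig} therefore gives three criteria:
\begin{equation}\label{crit}
\begin{aligned}
&s_1\gg\delta^{4/9}&&\Longrightarrow\quad\text{stable},\\
&s_2\gg\delta^{4/9}\ \text{in the radial case}&&\Longrightarrow\quad\text{stable modulo rotation},\\
&s_1\le-c&&\Longrightarrow\quad\text{unstable}.
\end{aligned}
\end{equation}

\section{Clusters with any number of spikes}

A \emph{packing} is a configuration $\xi=(\xi_1,\dots,\xi_k)$ with $\sum\xi_j=0$ and $|\xi_i-\xi_j|\ge1$. Pairs at distance $1$ are \emph{contacts}. For a contact $ij$ put $(Ru)_{ij}=(\xi_i-\xi_j)\cdot(u_i-u_j)$. Let $J$ be the rotation by $\pi/2$. The packing is \emph{rigid} if $\ker R$ is spanned by the translations and $J\xi$, and \emph{independent} if $R$ is onto.

A \emph{stress} is a family of numbers $\omega_{ij}=\omega_{ji}$, indexed by the contacts, such that
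\begin{equation}\label{stress}
B\xi_i=\sum_j\omega_{ij}(\xi_i-\xi_j)\qquad(i=1,\dots,k).
\end{equation}
It defines the quadratic form
\[
\cQ(v)=\sum_jBv_j\cdot v_j-\sum_{\text{contacts}}\omega_{ij}|v_i-v_j|^2 .
\]
An independent packing has at most one stress. For every stress, \eqref{stress} gives $\sum\omega_{ij}|\xi_i-\xi_j|^2=\sum B\xi_j\cdot\xi_j$. With the moments $\mathcal I_n=\sum_j(\xi_j^n)^2$, $n=1,2$, it follows that for $e\in\R^2$ and $s\in\R$,
\begin{equation}\label{rot}
\cQ(e+sJ\xi)=k\,Be\cdot e+s^2(b-1)(\mathcal I_1-\mathcal I_2).
\end{equation}
So for rigid and for independent packings, the restriction of $\cQ$ to $\ker R$ does not depend on the stress. Define $d$ by $K_0(d)=\delta d$; then $d=\ell(1+o(1))$.

\begin{lemma}\label{soft}
\begin{enumerate}
\item[(a)] Let $\xi$ be rigid or independent, with a positive stress, and let $\cQ$ be positive definite on $\ker R$. Then $E$ has a critical point $p^0=d\xi+O(1)$ with $\nabla^2E(p^0)\ge c$.
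\item[(b)] Let $b=1$ and let $\xi$ be rigid. Then $\nabla^2E\ge1$ on $(J\xi)^\perp$ at every point $d\xi+O(1)$. If $\xi$ also has a positive stress and a reflection symmetry, then $E$ has a critical point $p^0=d\xi+O(1)$ with this symmetry.
\end{enumerate}
\end{lemma}

\begin{proof}
Pairs which are not contacts contribute $O(e^{-cd})$ to $E(d\xi+u)$. For the contacts use the asymptotic expansion of $K_0$. In $C^2_{\rm loc}$ we obtain
\[
E(d\xi+u)=\text{const}+d\,\Phi(u)+\Psi(u)+O(1/d),
\]
where, with $t_{ij}=(Ru)_{ij}$ and sums over contacts,
\begin{align*}
\Phi(u)&=\sum_jB\xi_j\cdot u_j+\sum e^{-t_{ij}},\\
\Psi(u)&=\frac12\sum_jBu_j\cdot u_j-\frac12\sum e^{-t_{ij}}\big(|u_i-u_j|^2-t_{ij}^2+t_{ij}\big).
\end{align*}
If $\omega$ is a positive stress, then $\Phi=\sum(\omega_{ij}t_{ij}+e^{-t_{ij}})$. So $\Phi$ is invariant along $\ker R$ and has a nondegenerate minimum $u'$ on $(\ker R)^\perp$. The numbers $e^{-(Ru')_{ij}}$ again form a stress. Hence $v\mapsto\Psi(u'+v)$ is a quadratic function on $\ker R$ with Hessian $\cQ$.

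Divide the components of $\nabla E$ along $(\ker R)^\perp$ by $d$. The system $\nabla E=0$ then converges in $C^1_{\rm loc}$ to a triangular system with a nondegenerate zero, and this zero persists. There the Hessian of $E$ has diagonal blocks $\ge cd$ and $\cQ+o(1)$, and bounded off-diagonal blocks. This proves (a).

In (b), translations are eigenvectors of $\nabla^2E$ with eigenvalue $1$, and $\nabla^2E\ge cd$ on $(\ker R)^\perp$. For existence, repeat the proof of (a) in the symmetric subspace. That subspace is orthogonal to $J\xi$, and it meets $\ker R$ only in translations.
\end{proof}

By Proposition \ref{exist} and \eqref{crit}, a packing as in (a) gives a stable cluster. In the radial case a packing as in (b) gives a cluster which is stable modulo rotation. It remains to find the packings.

The \emph{stack} $(N_1,\dots,N_n)$ lies on $n$ parallel lines at consecutive distances $\sqrt3/2$. Line $r$ carries $N_r$ points at unit spacing, centred on a common perpendicular axis. We require $|N_{r+1}-N_r|=1$, and $N_r\ge2$ for $1<r<n$. Two adjacent lines form a strip of triangles, and consecutive strips share at least two points. So a stack is rigid, and it has a reflection symmetry. Put $\bar r=\frac1k\sum rN_r$, $f_0=f_n=0$, and
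\begin{gather*}
f_r=\frac1{N_rN_{r+1}}\sum_{s\le r}N_s(\bar r-s)>0\qquad(1\le r<n),\\
b_r=(N_r-N_{r-1})f_{r-1}+(N_r-N_{r+1})f_r,\qquad b_*=\max_rb_r .
\end{gather*}
The moments along and across the lines are
\[
\mathcal I_\parallel=\frac1{12}\sum N_r(N_r^2-1),\qquad \mathcal I_\perp=\frac34\sum N_r(r-\bar r)^2 .
\]

\begin{lemma}\label{stack}
Let the lines be parallel to a coordinate axis, and let $b_\parallel,b_\perp$ be the entries of $B$ along and across them. If $b_\parallel>b_\perp b_*$, the stack has a positive stress.
\end{lemma}

\begin{proof}
Suppose that lines $r$ and $r+1$ carry $N$ and $N+1$ points, in either order. The $j$-th point of the shorter line touches points $j$ and $j+1$ of the longer one. Give these contacts the values $b_\perp f_r(N+1-j)$ and $b_\perp f_rj$.

Each point of line $r$ then receives the total $b_\perp f_rN_{r+1}$ from line $r+1$, and $b_\perp f_{r-1}N_{r-1}$ from line $r-1$. Since $f_{r-1}N_{r-1}-f_rN_{r+1}=r-\bar r$, the component of \eqref{stress} across the lines holds.

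Along the lines, these contacts contribute $b_\perp b_rs$ at the point of line $r$ with coordinate $s$. The remainder $(b_\parallel-b_\perp b_r)s$ is balanced by giving the $i$-th contact within line $r$ the positive value $\frac12(b_\parallel-b_\perp b_r)\,i(N_r-i)$.
\end{proof}

\subsection*{Horizontal stacks} Here $b_\parallel=1$ and $b_\perp=b$. The following stacks have a positive stress.
\begin{itemize}
\item $(m+1,m)$, with $k=2m+1$, if $b<k$. Indeed $b_*=1/k$.
\item $(m+1,m,m+1)$, with $k=3m+2$ and $m\ge2$, if $b<m$. Indeed $b_*=1/m$.
\item $(m+2,m+1,m)$, with $k=3m+3$ and $m\geq1$, if $b\le m+1$. Indeed $b_1=\frac{1-2/k}{m+1}$, $b_2=\frac{4/k}{m+1}$ and $b_3<0$.
\item $(m,m+1,m)$, with $k=3m+1$, if $b<m$. Here we give all oblique contacts the value $b/2$. The $i$-th contact gets $i(m-i)/2$ in an outer line and $(i(m+1-i)-b)/2$ in the middle line.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th1}(a)]
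Here $b=1$. Apply Lemma \ref{soft}(b) to $(3,2)$ if $k=5$, and to the stack with three lines if $k\ge6$. The cases $k=2,3,4$ are contained in Theorem \ref{th2}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(b)]
The cases $k\le7$ are treated in Appendix B, so let $k\ge8$. Put $b(k)=k$ for odd $k$ and $b(k)=\lfloor k/3\rfloor$ for even $k$.

For odd $k\ge5$ the stack with two lines has $\mathcal I_\parallel>\mathcal I_\perp$. So does the stack with three lines for even $k\ge10$, because $\mathcal I_\perp\le\frac34(N_1+N_3)<\mathcal I_\parallel$. By \eqref{rot} and Lemma \ref{soft}(a), these horizontal stacks cover $1<b<b(k)$ for all $k\ge9$.

A vertical stack has $b_\parallel=b$ and $b_\perp=1$. If $\mathcal I_\perp>\mathcal I_\parallel$, it covers all $b>\max(1,b_*)$. It therefore suffices to find a stack with $\mathcal I_\perp>\mathcal I_\parallel$ and $b_*<b(k)$ for each $k\ge9$, and one with $\mathcal I_\perp>\mathcal I_\parallel$ and $b_*\le1$ for $k=8$.

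Let $k\ge18$, $j=\lfloor\sqrt{k/2}\rfloor\ge3$ and $n=2j+1$. Then $k=nM+e$ with $M\in\{j,j+1\}$ and $|e|\le j$. The integer $e$ is a sum of $j$ or of $j+1$ terms $\pm1$. Add these terms to the even or the odd entries, respectively, of the sequence $(M,\dots,M)$ of length $n$. This gives a stack with $k$ points. At most $j+1$ of its entries equal $M+1$, so
\[
\mathcal I_\perp\ge\frac{n(M-1)j(j+1)}4,\qquad \mathcal I_\parallel\le\frac{M(M+1)(nM+j+2)}{12}\le\frac{nM(M+1)^2}{12}.
\]
For $j\ge3$ and both values of $M$, this gives $\mathcal I_\perp>\mathcal I_\parallel$.

Next, $N_rN_{r+1}f_r\le\sum N_s(\bar r-s)^+=\sum N_s(s-\bar r)^+$. One of these two sums is at most $(M+1)j(j+1)/2$. Hence
\[
b_*\le\frac{(M+1)j(j+1)}{M(M-1)}=\begin{cases}j+2,&M=j+1,\\ (j+1)^2/(j-1),&M=j.\end{cases}
\]
This is less than $b(k)$, except possibly when $j=M=3$ and $k$ is even, that is, for $k=18,20,22,24$. These four values and $8\le k\le17$ are covered by the following table, in which $1232$ stands for $(1,2,3,2)$.
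\[
\begin{array}{c|c|c|c|c||c|c|c|c|c}
k&\text{stack}&b_*&\mathcal I_\perp&\mathcal I_\parallel&k&\text{stack}&b_*&\mathcal I_\perp&\mathcal I_\parallel\\\hline
8&1232&23/24&45/8&3&15&123432&7/5&114/5&10\\
9&12321&4/3&9&3&16&1234321&5/3&30&10\\
10&2323&41/30&93/10&5&17&34343&4/3&24&16\\
11&12323&62/33&153/11&5&18&43434&11/6&57/2&19\\
12&23232&11/6&33/2&11/2&20&3234323&8/3&57&14\\
13&32323&8/3&21&7&22&3432343&13/6&69&37/2\\
14&23432&7/6&33/2&10&24&3434343&10/3&69&23
\end{array}
\]
This completes the proof.
\end{proof}

\section{Clusters on a polygon with or without centre}

Put $\omega(r)=K_1(r)/(\delta r)$ and $\kappa(r)=K_2(r)/\delta$, so that $\kappa(r)=r\omega(r)(1+o(1))$ as $r\to\infty$. With $r_{ij}=|p_i-p_j|$ and $n_{ij}=(p_i-p_j)/r_{ij}$,
\begin{equation}\label{hess}
\nabla^2E(p)[v,v]=\sum_jBv_j\cdot v_j-\sum_{i<j}\omega(r_{ij})|v_i-v_j|^2+\sum_{i<j}\kappa(r_{ij})\big(n_{ij}\cdot(v_i-v_j)\big)^2 .
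\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
Identify $\R^2$ with $\mathbb C$, let $\epsilon=e^{2\pi i/k}$, and take $p_j=\varrho\epsilon^j$, with or without an extra point at $0$. These configurations form the fixed subspace $\cV$ of the dihedral group. Since $K_0$ is convex, $\nabla^2E\ge1$ along $\cV$. There is one critical radius $\varrho>0$, given by
\begin{equation}\label{rad}
1=2\sum_{j=1}^{k-1}\omega\big(2\varrho\sin\tfrac{\pi j}k\big)\sin^2\tfrac{\pi j}k+\big[\omega(\varrho)\big],
\end{equation}
where the bracket is present only if there is a centre. Thus $\omega\asymp1$ at the shortest distance, which is $d+O(1)$. At all longer distances $\omega$ and $\kappa$ are $O(\delta^c)$.

Proposition \ref{exist} gives the clusters. By convexity and Lemma \ref{force}, every zero of $c$ with admissible $p\in\cV$ and $\varrho>0$ lies within $\delta^{1/2}\ell^5$ of this critical point. So what follows applies to all of them. We use \eqref{crit}.

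\emph{Segment, triangle and centred hexagon.} These are rigid packings. Lemma \ref{soft}(b) gives $s_2\ge1$.

\emph{Square.} Let $\omega_s,\kappa_s$ belong to the sides and $\omega_d,\kappa_d$ to the diagonals. Equation \eqref{rad} reads $2\omega_s+2\omega_d=1$. By symmetry the following fields are eigenvectors, where $e\in\mathbb C$ is arbitrary, and \eqref{hess} gives their eigenvalues:
\[
\begin{array}{c|c|c|c|c|c|c}
v_j&ip_j&\bar p_j&e&(-1)^je&i\bar p_j&p_j\\\hline
\text{eigenvalue}&0&2\kappa_d&1&2\kappa_s-1+4\omega_d&2\kappa_s&2\kappa_s+2\kappa_d
\end{array}
\]
The side length $s$ satisfies $e^{-s}\asymp\delta\ell^{3/2}$, and $\kappa_s\asymp\ell$. Hence
\[
s_2=2\kappa_d=2\delta^{-1}K_2(\sqrt2\,s)\asymp\delta^{\sqrt2-1}\ell^{(3\sqrt2-1)/2}.
\]
Since $\sqrt2-1<4/9$, the square is stable modulo rotation.

\emph{$k\ge5$ without centre, and $k\ge7$ with centre.} The sides are the only shortest distances, and on them $\omega\to1/(4\sin^2\frac\pi k)$. Keep the centre fixed, if there is one. Take $v_j=c_1\epsilon^{3j}+c_2\epsilon^{-j}$, with $c_1,c_2\ne0$ determined by
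\[
v_{j+1}-v_j=i\cos\tfrac{4\pi j}k\,(\epsilon^{j+1}-\epsilon^j).
\]
The terms with $\kappa$ vanish on the sides, and \eqref{hess} tends to
\[
k|c_1|^2\Big(1-\frac{\sin^2(3\pi/k)}{\sin^2(\pi/k)}\Big)<0 .
\]

\emph{$k\le5$ with centre.} The spokes are the only shortest distances, and $\omega(\varrho)\to1$. Let $u$ displace one vertex by a unit vector perpendicular to its spoke and leave the other $k$ points fixed. Let $v$ be $u$ minus its mean. Then $\sum|v_j|^2=1-\frac1{k+1}$, while the other terms of \eqref{hess} add up to $-1+o(1)$. So \eqref{hess} tends to $-\frac1{k+1}<0$.
\end{proof}

\section{Discussion}

In the radial setting of \cite{wwy} there are stable clusters of every size, and the stability of every regular polygon is now known. The same existence statement holds without symmetry at minima with distinct Hessian eigenvalues, with one exception.

One would like a stable $k$-spike cluster for every $k$ at \emph{every} nondegenerate minimum. We have not proved this in two situations.

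The first is $k=b=3$. At the collinear critical point $(-\varrho,0,\varrho)$ of $E$, the bending mode has the eigenvalue $6\omega(2\varrho)=\delta^{1+o(1)}$. This is below the accuracy of Proposition \ref{eig}, and we expect higher derivatives of $\mu$ to matter.

The second is $b=1$ without rotational symmetry. Then $E$ is rotation invariant, and the orientation of the cluster is decided by terms which $E$ does not contain. Since \eqref{GM} has no variational structure, we cannot choose the orientation by minimisation.

We have also not studied the transition range $\tau=\s^{-1+o(1)}$, or any uniformity in $k$.

\appendix
\section{The linear theory}

\begin{proof}[Proof of Lemma \ref{local}]
We work near $q_j$. The function $T^0f$ has the same parity as $f$, and $|g^o|\le|z|\sup_{B_{|z|}}|\nabla g|$ for any $g$. We have $|a-U|\le C\eta e^{-\nu|z|}$ and $|a^o|\le C\s\eta$. So \eqref{field} and Lemma \ref{green}(d) give
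\[
|h-V|\le C\eta e^{\s|z|},\qquad |h^o|\le C\s\eta(1+|z|)e^{\s|z|}.
\]
With the lower bounds for $h$ and $V$, this proves \eqref{P}. It also follows that
\[
|P^2-P_0^2|\le C\eta e^{-\nu|z|},\qquad |(P^2)^o|\le C\s\eta e^{-\nu|z|/2}.
\]
In the same way $T(a\phi)=\psi_0+\psi_1$, where $\psi_0=T^0(U\phi_{[j]})$ and
\[
|\psi_0|+\s^{-1}|\psi_0^o|\le C\|\phi\|_{X*},\qquad |\psi_1|+\s^{-1}|\psi_1^o|\le C\eta(1+|z|)e^{\s|z|}\|\phi\|_{X*}.
\]
The commutator $[\Delta,\chi]\phi$ and the term $(1-\chi)P_0^2\psi_0$ are negligible multiples of $\|\phi\|_X$ in the unweighted $L^2$ norm. Apart from these,
\[
e_j=(1-\mu_\e+2P-2P_0)\phi_{[j]}-2\chi(P^2-P_0^2)\psi_0-2\chi P^2\psi_1 .
\]
The odd part of a product is a sum of two terms, each the even part of one factor times the odd part of the other. By \eqref{mu} and the bounds above, each such term is $O(\s\eta\|\phi\|_{X*})$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bord}]
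Let $0\le\nu'\le3\nu/2$. Testing with $e^{2\nu'r}\bar\phi$, using $|\nabla r|\le1$, and applying local elliptic estimates, we get
\begin{equation}\label{wt}
\sum_{n\le2}\|e^{\nu'r}\nabla^n\phi\|_2\le C\|e^{\nu'r}(\Delta-\mu_\e-\lambda)\phi\|_2\qquad(\lambda\in\Sigma).
\end{equation}
Suppose that the estimate of the lemma fails along a sequence, so that $\|\phi\|_X+|c|=1$ and $\|f\|_Y\to0$. After passing to a subsequence, $c$ converges, $\lambda\to\lambda_0$ with $\Re\lambda_0\ge0$, and $\Gamma(\lambda)\to\Gamma>1$. Moreover $\phi_{[j]}\to\varphi_j$ weakly in $H^2(\R^2)$ and locally uniformly. By \eqref{Gam},
\[
(L_\Gamma-\lambda_0)\varphi_j=(\lim c_j)\cdot\nabla w,\qquad\int\varphi_j\nabla w=0 .
\]
Testing with $\nabla w$ gives $\lim c_j=0$. Theorem \ref{nlep} then gives $\varphi_j=0$.

Since $|P|\le Ce^{-7\nu r/8}$, both $P\phi$ and $P^2T_\lambda(a\phi)$ tend to $0$ in $Y$. By \eqref{wt}, $\|\phi\|_X\to0$, which is a contradiction. The problem is Fredholm of index zero, so existence follows from uniqueness.
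\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Lemma \ref{bord} with $\lambda=0$, where $\tau$ plays no role, gives the solution and the first estimate. By Lemma \ref{local},
\[
\cL\phi_{[j]}^o=f_{[j]}^o-e_j^o+c_j\cdot\nabla U+O(e^{-c\rho}\|f\|_Y)\quad\text{in }L^2,\qquad \int\phi^o_{[j]}\nabla U=0 .
\]
By \eqref{Pi}, $\|\phi^o_{[j]}\|_{H^2}\le C\s(\|f\|_{Y*}+\eta\|\phi\|_{X*})$. Absorbing the last term gives the second estimate. Applying $\Pi$ to the displayed equation gives \eqref{c}.
\end{proof}

\section{Theorem \ref{th1}(b) for at most seven spikes}

Throughout, $b>1$. Apart from one case with $k=3$, we verify the hypotheses of Lemma \ref{soft}(a). Packings are listed before subtracting their centroid.

The non-rigid packings below are independent, and consist of rigid pieces joined at hinges. An element of $\ker R$ is determined, up to translation, by the angular velocities of the pieces. Translations split off from $\cQ$ as a positive block, so we evaluate $\cQ$ on fields of mean zero. The \emph{rhombus} is the vertical stack $(1,2,1)$. A \emph{tail} is an extra point on the horizontal axis which touches one tip of the rhombus.

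\subsection*{$k=2,4$} Use a horizontal pair, and the rhombus. The latter has $b_*=1$ and $\mathcal I_\perp=\frac32>\frac12=\mathcal I_\parallel$.

\subsection*{$k=3$} For $b>3$ use three consecutive points on the horizontal axis. Both contacts have stress $1$. On vertical displacements $\cQ$ has the eigenvalues $b$, $b-1$, $b-3$.

For $b<3$ define $r_0,r_1$ by $\omega(r_0)=\frac{3-b}6$ and $\omega(r_1)=\frac b3$. Then $r_0-r_1\to\log\frac{2b}{3-b}$. The centred isosceles triangle $p^0$ with horizontal base $r_0$ and legs $r_1$ is a critical point of $E$. Its moments satisfy $\mathcal I_1-\mathcal I_2=\frac23(r_0^2-r_1^2)$.

Fields of mean zero are linear functions of $p^0$, and by symmetry the diagonal and off-diagonal ones decouple in \eqref{hess}. On diagonal fields the first two sums cancel, and the third is at least $cd|v|^2$. On $v_j=(\alpha p_j^{0,2},\beta p_j^{0,1})$ the form equals
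\[
(b-1)(\beta^2\mathcal I_1-\alpha^2\mathcal I_2)+\frac{3\kappa(r_1)\mathcal I_1\mathcal I_2}{2r_1^2}(\alpha+\beta)^2 .
\]
Its trace is of order $d^3$. Its determinant is $(b-1)\mathcal I_1\mathcal I_2$ times
\[
\kappa(r_1)\frac{r_0^2-r_1^2}{r_1^2}-(b-1)\longrightarrow\frac{2b}3\log\frac{2b}{3-b}-(b-1).
\]
The limit is positive, because $\log u>1-1/u$ for $u>1$. Since $|v|^2\asymp d^2(\alpha^2+\beta^2)$, we get $\nabla^2E(p^0)\ge c/d$. So Proposition \ref{exist} and \eqref{crit} apply.

\subsection*{$k=5$} For $b<5$ use the horizontal stack $(3,2)$. For $b\ge5$ use the rhombus with one tail. The stress is $\frac{4+2\sqrt3}5$ on the tail, $\frac{4+\sqrt3}5$ on the two sides next to it, $\frac{9+\sqrt3}{15}$ on the other two sides, and $\frac b2-\frac{21+4\sqrt3}{30}$ on the vertical contact. With angular velocities $\alpha$ for the rhombus and $\beta$ for the tail,
\[
\cQ=\tfrac45\Big[\big(2b-2-\tfrac{\sqrt3}2\big)\alpha^2+\sqrt3\,b\,\alpha\beta+\big(b-1-\tfrac{\sqrt3}2\big)\beta^2\Big].
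\]
This is positive definite for $b>(11+6\sqrt3)/5=4.27\ldots$

\subsection*{$k=6$} Consider the rigid parallelogram $y_j=\big(\frac{2j-7}4,(-1)^j\frac{\sqrt3}4\big)$, $1\le j\le6$. Rotate it so that $(-1,3\sqrt3)/\sqrt{28}$ becomes the second coordinate vector. Then $\mathcal I_1=\frac92$ and $\mathcal I_2=1$, and a stress is
\begin{gather*}
\omega_{12}=\omega_{56}=\tfrac12+\tfrac{3(b-1)}{14},\qquad \omega_{13}=\omega_{46}=\tfrac{8-b}7,\qquad \omega_{23}=\omega_{45}=\tfrac{3(b-1)}7,\\
\omega_{24}=\omega_{35}=1,\qquad\omega_{34}=\tfrac12 .
\end{gather*}
This covers $1<b<8$.

For $b\ge8$ use the rhombus with a tail at each tip. The stress is $1+\frac{\sqrt3}2$ on the tails, $1+\frac1{\sqrt3}$ on the sides, and $\frac b2-1-\frac1{\sqrt3}$ on the vertical contact. With angular velocities $\alpha$ for the rhombus and $\beta\pm\beta'$ for the tails,
\[
\cQ=\big(\tfrac52(b-1)-\sqrt3\big)\alpha^2+2\sqrt3\,b\,\alpha\beta+(2b-2-\sqrt3)\beta^2+\big(\tfrac43b-2-\sqrt3\big)\beta'^2 .
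\]
This is positive definite for $b>4+\frac94\sqrt3=7.89\ldots$

\subsection*{$k=7$} For $b<7$ use the horizontal stack $(4,3)$. For $b>7$ use two rhombi sharing a tip. The stress is $2$ on the inner sides, $1$ on the outer sides, and $\frac{b-3}2$ on the vertical contacts. The form
\[
\cQ=4(b-1)(\alpha^2+\beta^2)-\tfrac{12}7b(\alpha-\beta)^2
\]
is positive definite for $b>7$.

Finally let $b=7$, and write $e(\alpha)=(\cos\alpha,\sin\alpha)$. Rotate the parallelogram so that $y_6=\frac{\sqrt7}2e(\alpha)$, and add the point $y_7=y_6+e(\beta)$. After centring, $\sum B\xi_j\cdot\xi_j$ equals a constant plus
\[
g(\alpha,\beta)=21\sin^2\big(\alpha-\arcsin\tfrac17\big)+\tfrac67\,By_7\cdot y_7 .
\]
The ten contacts are independent. By the Lagrange multiplier rule, a critical point of $g$ carries a stress, and there $\nabla^2g=2\cQ$.

At $(\alpha,\beta)=(0.2308,-0.4849)$ we have $|\nabla g|<6\cdot10^{-4}$ and, to two decimals,
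\[
g_{\alpha\alpha}=57.21,\qquad g_{\alpha\beta}=13.43,\qquad g_{\beta\beta}=5.56 .
\]
The least eigenvalue of $\nabla^2g$ exceeds $2.25$ at this point, and third directional derivatives of $g$ are bounded by $200$. So $\nabla^2g\ge2$ within distance $10^{-3}$, and $g$ has a nondegenerate minimum within distance $3\cdot10^{-4}$. No further contact occurs there, and $\omega_{67}=\frac67By_7\cdot e(\beta)>2$.

The other values of the stress are found by solving \eqref{stress} successively at the points $1,2,3,4$, and then its component across the rows at the point $5$. At $(0.2308,-0.4849)$ this gives, to two decimals,
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
\omega_{12}&\omega_{13}&\omega_{23}&\omega_{24}&\omega_{34}&\omega_{35}&\omega_{45}&\omega_{46}&\omega_{56}\\\hline
2.43&0.17&1.71&1.75&1.43&0.64&2.02&1.78&1.83
\end{array}
\]
In the frame of the parallelogram, each $B\xi_j$ with $j\le5$ changes by less than $0.004$ when we pass to the exact minimum. Each step of the elimination inverts two unit vectors at an angle $\pi/3$, and so multiplies the accumulated error by at most $2/\sqrt3$. The total amplification is less than $20$. Every value therefore changes by less than $0.08$, and the stress is positive. Lemma \ref{soft}(a) applies. \qed

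\end{document}
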